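# Attainable dimensions of complementary sets in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a convex body $K\subset\mathbb R^d$, $d\ge2$, and fill a cube, up to a null set, with non-overlapping homothets of $K$ of prescribed sizes. We ask which dimensions the residual set can have. Let $\lambda$ be the infimum of the Hausdorff dimensions of the residual sets of all packings by homothets of $K$. Suppose that the sizes decay regularly, with local exponent between $\lambda$ and $d$. After one change of finitely many sizes, the Hausdorff dimension takes exactly the values between $\lambda$ and the lower box dimension. This extends the theorem of Besicovitch and Taylor to $\mathbb R^d$. For balls and for cubes we determine all attainable pairs of lower and upper intermediate dimension functions. They obey the Banaji–Rutar inequality with $\lambda$ in place of the lower Assouad dimension, although the latter can be smaller than $\lambda$.

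## 1. Introduction

The intermediate dimensions $\underline{\dim}_\theta$ and $\overline{\dim}_\theta$ of Falconer, Fraser and Kempton [FFK] connect the Hausdorff dimension, at $\theta=0$, with the box dimensions, at $\theta=1$. Banaji and Rutar [BR] found all the functions of $\theta$ that occur. For subsets of $\mathbb R^d$ with lower Assouad dimension at least $\lambda$, they form a class $\mathcal H(\lambda,d)$ defined by a differential inequality.

An older problem asks what the sizes of the holes of a set say about its dimension. On the line, the gap lengths of a compact null set determine its box dimensions. Besicovitch and Taylor [BT] proved that, as the gaps are rearranged, the Hausdorff dimension takes every value from $0$ to the lower box dimension. Angelini and Molter [AM] obtained the analogue for each fixed $\theta$. Angelini [A] then described all the attainable functions $\theta\mapsto\overline{\dim}_\theta E$ under a decay hypothesis on the gaps. The survey [ACM] gives an account of this one-dimensional theory.

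Here we treat the problem in $\mathbb R^d$, $d\ge 2$. The gaps become homothets of a convex body $K$, and a complementary set is the residual set of a complete packing of a cube. The sizes still control the box dimensions (compare [F2, §3.2]), but two new features appear.

First, the shape of $K$ bounds the dimension from below. Put
$$\lambda=\lambda(K):=\inf\{\dim_{\rm H}E:\ E\text{ is the residual set of a packing of a cube by homothets of }K\}.$$
For cubes $\lambda=d-1$. For discs, Larman [L] proved that $\lambda\ge1.03$, and Apollonian packings give $\lambda\le1.3057$ (see [B, McM]). Related lower bounds are in [E, MN]. The corresponding infimum of exponents of convergence is Melzak's solid-packing constant [Me].

Second, the holes cannot be permuted freely, and even one arrangement is hard to find. Tao [T] proved that for $1/2<\gamma<1$ and large $i_0$, the squares of side $i^{-\gamma}$, $i\ge i_0$, fill a square. McClenagan [Mc] extended this to cubes and Sono [S] to other sequences. We know of no earlier description of the attainable dimensions for any shape when $d\geq 2$.

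For a sequence of sizes $a$, let $n(t)=\#\{i:a_i>2^{-t}\}$. Our hypothesis (R), stated in Section 3, says that $\log_2n$ is locally almost linear, with slope in a compact subinterval of $(\lambda,d)$. It holds for $a_i=i^{-1/\alpha}$ with $\lambda<\alpha<d$, and it allows the numbers
$$\underline\alpha=\liminf_{t\to\infty}\frac{\log_2 n(t)}t,\qquad\overline\alpha=\limsup_{t\to\infty}\frac{\log_2 n(t)}t$$
to differ. For $\theta\in(0,1]$ put
$$U_a(\theta)=\limsup_{t\to\infty}\ \inf_{t\le u\le t/\theta}\frac{\log_2 n(u)}u .$$

We show that there are a sequence $b$, differing from $a$ in finitely many terms, and a cube $\Omega$ with the following properties. Write $\mathcal C_b(\Omega)$ for the family of residual sets of complete packings of $\Omega$ with sizes $b$.

* **Every convex body** (Corollary 4.6). We have $\{\dim_{\rm H}E:E\in\mathcal C_b(\Omega)\}=[\lambda,\underline\alpha]$. For $\lambda<s<\underline\alpha$, the $s$-dimensional Hausdorff measure takes every positive finite value on $\mathcal C_b(\Omega)$.
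* **Balls and cubes** (Theorem 4.5). The pairs $(\underline{\dim}_\theta E,\overline{\dim}_\theta E)$ with $E\in\mathcal C_b(\Omega)$ are exactly the pairs $(h_1,h_2)$ of functions in $\mathcal H(\lambda,d)$ such that
$$h_1\le h_2,\quad h_1(0)=h_2(0),\quad h_1(1)=\underline\alpha,\quad h_2(1)=\overline\alpha,\quad h_2\le U_a\text{ on }(0,1].\tag{1.1}$$

For example, one list of discs, whose diameters are eventually $i^{-2/3}$, can be arranged in a square so as to realize any pair in $\mathcal H(\lambda,2)$ with $h_1\le h_2$, $h_1(0)=h_2(0)$ and $h_1(1)=h_2(1)=3/2$. No other pair occurs.

For an arbitrary convex body we realize all the pairs in (1.1). We prove the converse only when $K$ is a ball or $\lambda=d-1$. For balls the converse does not follow from [BR], because a packing with two tangent balls has a residual set of lower Assouad dimension $d-1$. We use an inversion to show that near every ball the residual set has large Hausdorff content in each dimension below $\lambda$. The covering argument of [BR] can then be modified to use this fact.

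The constructions rest on Theorem 4.3. It inserts any sufficiently sparse compact set into a packing with the prescribed sizes, and keeps the rest of the residual set small at every scale. Nearly optimal finite packings are used as templates, at a rate that consumes almost all the bodies of each size, and the space left over is recycled. Accepting thin slivers and controlling them by a weighted sum is an idea from [T]. From [A] we take the integrated form of the Banaji–Rutar inequality, the truncation of a profile by the scales of $a$, and the splitting of the set into a prescribed part and a minimal part. Our trapezoids are a simplified form of the mountains of [BR].

Section 2 fixes notation. Section 3 introduces complementary sets in $\mathbb R^d$ and describes $\lambda$ through finite packings. In Section 4 we prove the necessary inequality (§4.1) and the packing theorem (§4.2), introduce the trapezoids (§4.3), and deduce the main results (§4.4).

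## 2. Preliminaries

### 2.1. Definitions

Throughout, $d\ge2$ and logarithms have base $2$. We write $|X|$ for the diameter of $X$, and $H^s$, $H^s_\infty$ for Hausdorff measure and content. The least number of balls of radius $2^{-t}$ that cover $X$ is $N(X,t)$. Cubes are closed and parallel to the axes. A cube $Q$ has side $\ell(Q)$ and *level* $-\log\ell(Q)$, and its *dyadic subcubes* are obtained by repeated bisection. Constants implied by $\lesssim$ and $\asymp$ may depend on $d$, $K$, the sequence of sizes and the exponents under consideration.

**Definition 2.1.** For bounded $X$ and $\theta\in(0,1]$, let $S^s_{\theta,t}(X)$ be the infimum of $\sum|U|^s$ over covers of $X$ by sets with $2^{-t/\theta}\le|U|\le2^{-t}$. Then
$$\underline{\dim}_\theta X=\inf\{s:\liminf_{t\to\infty}S^s_{\theta,t}(X)=0\},\qquad\overline{\dim}_\theta X=\inf\{s:\lim_{t\to\infty}S^s_{\theta,t}(X)=0\}.$$
At $\theta=0$ both are defined to be $\dim_{\rm H}X$.

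Both functions are non-decreasing in $\theta$. They do not change if the bounds on $|U|$ are multiplied by constants.

**Definition 2.2.** For $\lambda<d$, let $\mathcal H(\lambda,d)$ be the set of non-decreasing functions $h:[0,1]\to[\lambda,d]$ such that
$$\theta\,(d-h(\theta))\,(h(\theta')-\lambda)\le\theta'\,(d-h(\theta'))\,(h(\theta)-\lambda)\qquad(0<\theta<\theta'\le1).\tag{2.1}$$

Suppose $\lambda<h(1)<d$. Then (2.1) says that $(h-\lambda)/(\theta(d-h))$ is non-increasing, so $h$ is continuous on $(0,1]$. This is equivalent to the condition
$$D^+h\le\frac{(h-\lambda)(d-h)}{(d-\lambda)\,\theta}$$
of [BR]. One direction follows by differentiation, and the other is [A, Lemma 4.7] applied to $(h-\lambda)/(d-\lambda)$. We shall only use (2.1).

For $\gamma\in(\lambda,d)$, let $\varphi_\gamma(\theta)$ be the solution $v\in[\lambda,\gamma]$ of
$$\frac{v-\lambda}{d-v}=\theta\,\frac{\gamma-\lambda}{d-\gamma}.\tag{2.2}$$
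Taking $\theta'=1$ in (2.1) gives $h\ge\varphi_{h(1)}$.

### 2.2. Convex bodies

We fix a compact convex set $K$ with non-empty interior and diameter $1$. A *body* is a set $B=x+rK$ with $r>0$, and its *size* is $|B|=r$. We use three standard facts.

* **(K1)** The part of the boundary of a convex set that lies in a ball of radius $r$ can be covered by $\lesssim(r/\rho)^{d-1}$ balls of radius $\rho\le r$.
* **(K2)** Among bodies of size at least $r$ with disjoint interiors, $\lesssim1$ meet a given ball of radius $r$.
* **(K3)** Among bodies of size at least $\rho$ with disjoint interiors, $\lesssim(r/\rho)^{d-1}$ meet the boundary of a given convex set of diameter $r\ge\rho$.

Fact (K2) is a volume estimate, and (K3) follows from (K1) and (K2).

Let $W$ be an open subset of a cube $Q$. The *Whitney cubes* of $W$ relative to $Q$ are the maximal dyadic subcubes of $Q$ whose interiors lie in $W$. They cover $W$ and have disjoint interiors. A Whitney cube of side $\ell$ lies within distance $2\sqrt d\,\ell$ of $\partial W$, so (K1) bounds the number of such cubes.

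## 3. Complementary sets in $\mathbb R^d$ and their dimensions

A *packing* of a compact set $X$ is a family of bodies in $X$ with disjoint interiors. Its *residual set* $E$ is $X$ minus the union of these interiors. It is compact and contains the boundary of every body. The packing is *complete* if $E$ is Lebesgue null. For a sequence $b$ and a cube $\Omega$, we let $\mathcal C_b(\Omega)$ be the family of residual sets of complete packings of $\Omega$ whose sizes, counted with multiplicity, are the terms of $b$.

Let $a$ be a positive sequence that decreases to $0$, and let $n(t)$, $\underline\alpha$, $\overline\alpha$, $U_a$ and $\lambda$ be as in the introduction. Clearly $\lambda\ge d-1$.

**Definition 3.1.** The sequence $a$ satisfies *hypothesis* (R) if there are $\lambda<\alpha_-\le\alpha_+<d$ and a function $\alpha:[0,\infty)\to[\alpha_-,\alpha_+]$ such that
$$\frac{n(t+u)}{n(t)}-2^{\alpha(t)u}\longrightarrow0\quad\text{as }t\to\infty,\text{ for every }u\in\mathbb R.\tag{R}$$

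A *finite modification* of $a$ is obtained by deleting and adding finitely many terms. This affects neither (R) nor $\underline\alpha$, $\overline\alpha$, $U_a$. Under (R) we fix $\beta_-\in(\lambda,\alpha_-)$ and $\beta_+\in(\alpha_+,d)$. For large $t$,
$$2^{\beta_-}\le n(t+1)/n(t)\le2^{\beta_+}.\tag{3.1}$$

**Lemma 3.2.** *Let $E$ be the residual set of a complete packing of a cube $Q$, and let $\rho=2^{-t}\le\ell(Q)$. For $d-1\le\sigma\le d$,*
$$N(E,t)\lesssim\sum_B\min\{(|B|/\rho)^{d-1},(|B|/\rho)^d\}\le\rho^{-\sigma}\sum_B|B|^\sigma .$$
*If the sizes are a finite modification of a sequence satisfying (R), then $N(E,t)\asymp n(t)$ for large $t$.*

*Proof.* Divide $Q$ into equal cubes with side in $(\rho/2,\rho]$. Consider one that meets $E$. Either it meets the boundary of a body of size greater than $\rho$, or it is filled up to a null set by bodies of size at most $\rho$. Count cubes of the first kind by (K1) and those of the second by volume. Under (R), the resulting sum is $\lesssim n(t)$ by (3.1). The bound $N(E,t)\gtrsim n(t)$ follows from (K2). ∎

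A *pattern* is a finite packing $\Pi$ of $I=[0,1]^d$. Its *$\sigma$-cost* is $\sum\ell(P)^\sigma$, where $P$ ranges over the Whitney cubes of $\operatorname{int}I\setminus\bigcup\Pi$. It is finite for $\sigma>d-1$.

**Lemma 3.3.** *Let $d-1<\sigma<d$.*

*(a) If some pattern has $\sigma$-cost less than $1$, then $\lambda\le\sigma$.*

*(b) If the residual set $E$ of a packing of $I$ satisfies $H^\sigma_\infty(E)<\zeta$, then some finite subfamily of the packing has $\sigma$-cost $\lesssim\zeta$.*

*Proof.* (a) Put a scaled copy of the pattern in each Whitney cube, and repeat indefinitely. Apart from countably many boundaries of convex sets, the residual set is covered by the cubes of any one generation. The sum of $\ell^\sigma$ over a generation tends to $0$, so the residual set is $H^\sigma$-null.

(b) Cover $E$ by finitely many open balls $D_i$ whose radii satisfy $\sum r_i^\sigma\lesssim\zeta$. Keep the bodies that are not contained in any $D_i$. Every body meets $E$, so by the Lebesgue number lemma only finitely many are kept. The set $W$ obtained by removing them from $\operatorname{int}I$ lies in $\bigcup D_i$. If $\ell(x)$ is the side of the Whitney cube containing $x$, the cost equals $\int_W\ell(x)^{\sigma-d}dx$.

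Let $x\in W\cap D_i$ and $\ell(x)=\ell\le r_i$. Either $x$ is within $(2\sqrt d+1)\ell$ of $\partial I\cup\partial D_i$, or it is within $2\sqrt d\,\ell$ of a kept body that meets $\partial D_i$ and has size at least $\ell$. By (K3), for $\ell\le R\le r_i$ there are $\lesssim(r_i/R)^{d-1}$ such bodies with size in $[R,2R)$. Each accounts for volume $\lesssim R^{d-1}\ell$. There are $\lesssim1$ larger ones, each accounting for volume $\lesssim r_i^{d-1}\ell$. Hence
$$\operatorname{vol}\{x\in W\cap D_i:\ell(x)=\ell\}\lesssim r_i^{d-1}\,\ell\,\log(2r_i/\ell).$$
Since $\sigma>d-1$, summing over dyadic $\ell$ gives $\int_{W\cap D_i}\ell(x)^{\sigma-d}dx\lesssim r_i^\sigma$. ∎

**Corollary 3.4.** *(a) We have $\lambda<d$.*

*(b) If $d-1<\sigma<\lambda$, there is $\varepsilon_\sigma>0$ such that every packing of $I$ has $H^\sigma_\infty(E)\ge\varepsilon_\sigma$.*

*(c) If $\lambda<\sigma<d$, there are patterns of arbitrarily small $\sigma$-cost whose bodies have size at most $1/2$.*

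*Proof.* The $\sigma$-cost of a non-empty pattern tends to a number less than $1$ as $\sigma\uparrow d$, which gives (a). Part (b) follows from the two parts of Lemma 3.3. For (c), take a packing with $H^\sigma(E)=0$, put scaled copies of it in the cubes of a fine grid of $I$, and apply Lemma 3.3(b). ∎

## 4. Attainable dimension functions

### 4.1. The necessary inequality

Fix $\kappa\ge1$ such that every body $B$ contains a cube of side $|B|/\kappa$. Call $\sigma$ *admissible* if $\sigma=d-1$, or if $K$ is a ball and $d-1<\sigma<\lambda$. We write $\Lambda D$ for the cube concentric with $D$ of side $\Lambda\ell(D)$.

**Lemma 4.1.** *For each admissible $\sigma$ there is $\Lambda\geq1$ with the following property. Let $E$ be the residual set of a packing of a cube $\Omega$. Let $D\subset\Omega$ be a cube of side $r$ that meets the interior of no body of size greater than $\kappa r$. Then $H^\sigma_\infty(E\cap\Lambda D)\gtrsim r^\sigma$.*

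*Proof.* Every line through a point of $D$ meets $E$ within distance $\kappa r$ of that point. Projection onto a coordinate hyperplane therefore settles the case $\sigma=d-1$. From now on $K$ is a ball and $d-1<\sigma<\lambda$.

Suppose first that all the balls whose interiors meet $D$ have size at most $\delta r$. Those contained in $D$ form a packing of $D$. Its residual set lies in the union of $E\cap D$ and a boundary layer of content $\lesssim\delta^{\sigma-d+1}r^\sigma$. For a small fixed $\delta$, Corollary 3.4(b) gives $H^\sigma_\infty(E\cap D)\ge\varepsilon_\sigma r^\sigma/2$.

Otherwise $D$ meets a ball $B$ of the packing with $\delta r<|B|\le\kappa r$. Normalize so that $B$ is the unit ball centred at $0$. It suffices to find a constant $M$ such that $H^\sigma_\infty(E\cap B(0,M))\gtrsim1$.

Extend the packing to $\mathbb R^d$ by repeated reflection in the faces of $\Omega$, and let $\widetilde E$ be the new residual set. The folding map $\mathbb R^d\to\Omega$ is $1$-Lipschitz, fixes $0$, and is isometric on each reflected cube. The ball $B(0,M)$ meets a number of these cubes that is bounded in terms of $M$. So it suffices to prove the estimate for $\widetilde E$.

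Apply the inversion $\iota(x)=x/|x|^2$ to all the balls other than $B$. The images form a packing $\mathcal P$ of $B$. None has $0$ in its interior, so all have radius at most $1/2$. The residual set of $\mathcal P$ is $R=\iota(\widetilde E)\cup\{0\}$. Since $\iota$ is $1$-Lipschitz on $\{|x|\ge1\}$,
$$H^\sigma_\infty(R)\le H^\sigma_\infty(\widetilde E\cap B(0,M))+(2/M)^\sigma.\tag{4.1}$$

We now use $\mathcal P$ to pack $I$. Start with a ball of radius $\sqrt d$ whose interior contains $I$. Whenever a ball meets $\partial I$, replace it by a scaled copy of $\mathcal P$, and continue indefinitely. The balls that lie in $I$ and are never replaced form a packing of $I$. Radii are at least halved in each generation, so the residual set of this packing lies in the union of $\partial I$ and the copies of $R$ in the replaced balls.

For the same reason, the replaced balls with radii in $(2^{-i-1},2^{-i}]$ have disjoint interiors. By (K3) there are $\lesssim2^{i(d-1)}$ of them. The $\sigma$-th powers of all these radii thus have a bounded sum, and Corollary 3.4(b) gives $\varepsilon_\sigma\lesssim H^\sigma_\infty(R)$, with a constant independent of $M$. Taking $M$ large in (4.1) finishes the proof. ∎

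**Proposition 4.2.** *Suppose that $K$ is a ball or that $\lambda=d-1$. If $E$ is the residual set of any packing of a cube $\Omega$, then $\theta\mapsto\underline{\dim}_\theta E$ and $\theta\mapsto\overline{\dim}_\theta E$ belong to $\mathcal H(\lambda,d)$.*

*Proof.* Both functions are at least $\lambda$, by the definition of $\lambda$. Let $\sigma$ be admissible, let $\sigma<s<d$, and let $0<\theta<\theta'\le1$. Define $s'\in(s,d)$ and, for large $t$, the number $t'$ by
$$\frac{s'-\sigma}{\theta'(d-s')}=\frac{s-\sigma}{\theta(d-s)},\qquad(d-s')t'=(d-s)t .$$
Then $(s'-\sigma)t'/\theta'=(s-\sigma)t/\theta$.

Let $\mathcal U$ be a cover of $E$ with diameters in $[2^{-t/\theta},2^{-t}]$ and $\sum|U|^s\le1$. We shall construct a cover with diameters in $[2^{-t'/\theta'},2^{-t'}]$, up to constant factors, and with $s'$-sum $\lesssim t$. (Constants may depend on $\Omega$ here.) For either dimension function $h$, it follows that $h(\theta)<s$ implies $h(\theta')\le s'$. Letting $s\downarrow h(\theta)$, and letting $\sigma$ tend to $\lambda$, gives (2.1). The case $h(\theta)=d$ is trivial.

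Divide $\Omega$ into equal grid cubes of side $\rho\asymp2^{-t'/\theta'}$. We define *test cubes* $D$, each with an associated set $X_D$.

* For each body $B$ with $|B|>\kappa\rho$, choose a cube $D\subset B$ of side $|B|/\kappa$. Let $X_D$ be the union of the grid cubes that meet $\partial B$.
* Each grid cube $D$ that meets the interior of no such body is a test cube, and $X_D=D$.

The test cubes have disjoint interiors and satisfy the hypothesis of Lemma 4.1. The sets $X_D$ cover $E$. Each consists of $\lesssim(\ell(D)/\rho)^{d-1}\le(\ell(D)/\rho)^\sigma$ grid cubes. Increasing $\Lambda$, we may assume that $X_D\subset\Lambda D$.

Suppose that $\Lambda D$ meets some $U\in\mathcal U$ with $|U|\ge\ell(D)$. Then $|U|\ge\rho$, and $X_D$ lies in the neighbourhood $U^*$ of $U$ of radius $\sqrt d\Lambda|U|$. If $|U|\le2^{-t'}$, we use $U^*$ itself, at a cost $\lesssim|U|^{s'}\lesssim|U|^s$. Otherwise we cover $U^*$ by sets of diameter $2^{-t'}$, at a cost
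$$\lesssim|U|^d\,2^{(d-s')t'}\le|U|^s\,2^{-(d-s)t}\,2^{(d-s')t'}=|U|^s .$$
So all these sets $X_D$ are covered at a total cost $\lesssim1$.

For each remaining test cube, Lemma 4.1 gives $\ell(D)^\sigma\lesssim\sum|U|^\sigma$, where the sum is over the sets $U$ that meet $\Lambda D$. All these sets have $|U|<\ell(D)$. A given $U$ is therefore counted by $\lesssim1$ test cubes in each dyadic range of sides, and there are $\lesssim t$ ranges. Hence the remaining test cubes satisfy
$$\sum_D\ell(D)^\sigma\lesssim t\sum_{U\in\mathcal U}|U|^\sigma\le t\,2^{(s-\sigma)t/\theta}.$$
Covering their sets $X_D$ by grid cubes costs $\lesssim\rho^{s'-\sigma}\,t\,2^{(s-\sigma)t/\theta}\asymp t$. ∎

### 4.2. Packings with prescribed sizes

A *tree* $\mathcal T$ with root $Q_*$ is a family of dyadic subcubes of a cube $Q_*$ of integer level. It contains $Q_*$, the dyadic parent of each other member, and at least one dyadic child of each member. We write $\mathcal T_k$ for the members of level $k$. The *limit set* is $\bigcap_k\bigcup\mathcal T_k$. A *side cube* is a dyadic child of a member that is not itself a member.

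**Theorem 4.3.** *Let $K$ be any convex body and let $a$ satisfy (R). There are a finite modification $b$ of $a$, a cube $\Omega$ and an integer $k_*$ with the following property.*

*Let $\mathcal T$ be a tree with root $Q_*$ of level $k_1\ge k_*$ such that $\#\mathcal T_k\le n(k)/k$ for all $k\ge k_1$. Then, after a translation of $\mathcal T$, there is $E\in\mathcal C_b(\Omega)$ that contains the limit set of $\mathcal T$ and satisfies the following for every $\sigma\in(\lambda,d)$.*

*(i) If $P$ is a side cube and $2^{-u}\le\ell(P)$, then $N(E\cap P,u)\lesssim\ell(P)^\lambda2^{\sigma u}$.*

*(ii) The set $G=E\setminus Q_*$ has Hausdorff dimension at most $\lambda$. For each integer $p\ge k_1$ it is a union $G'_p\cup G''_p$, where*
$$N(G'_p,u)\lesssim n(p)\,2^{\sigma u-\lambda p}\quad(u\ge p),\qquad N(G''_p,u)\lesssim1+n(p)\,2^{d(u-p)}\quad(u\ge k_1).$$
*The constants do not depend on $P$, $u$ or $p$.*

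We shall pack a collection of separate cubes, in decreasing order of scale, and assemble them into $\Omega$ at the end. *Ordinary* cubes receive one fixed pattern. Their number at each scale is fixed in advance so that they use almost all the bodies. The few unused bodies are put in boxes of their own. The space they waste is counted against the same fixed number, so errors do not accumulate. A negligible family of *special* cubes receives better and better patterns, and this brings the dimension down to $\lambda$.

*Proof.* **Step 0. Slots and children.** To apply a pattern $\Pi$ to a cube $Q$, we place a scaled copy of $\Pi$ in $Q$ and call its bodies *slots*. A slot of size $\rho$ is *filled with tolerance* $\tau\le1/4$ by a body of size in $[(1-\tau)\rho,\rho]$, obtained by shrinking the slot towards an interior point. The open region between the slot and the body is a *shell*. Every point of the shell is within $\tau\rho$ of the boundary of the slot, so the shell contains no cube of side greater than $2\tau\rho$.

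The *children* of $Q$ are the Whitney cubes, relative to $Q$, of the shells and of the part of $\operatorname{int}Q$ outside the slots. Let $\Pi$ be non-empty. By (K1), the number of children of side $2^{-g}\ell(Q)$ is at most a number $c_g$ that depends only on $\Pi$ and $\tau$, where $c_0=0$, $c_g\le C_\Pi2^{g(d-1)}$ and
$$\sum_gc_g2^{-\sigma g}\le(\sigma\text{-cost of }\Pi)+C_{\Pi,\sigma}\,\tau^{\sigma-d+1}\qquad(\sigma>d-1).$$
Call $(\Pi,\tau)$ *$\sigma$-good* if the left side is at most $1/4$ and the bodies of $\Pi$ have size at most $1/2$. By Corollary 3.4(c), for every $\sigma\in(\lambda,d)$ there is a pattern that is $\sigma$-good with all small tolerances.

**Step 1. Parameters.** Fix $\sigma_0\in(\lambda,\beta_-)$. Choose a pattern $\Pi_0$ and an integer $J\ge16$ such that, with $q=2^{1/J}$, the pair $(\Pi_0,1-q^{-2})$ is $\sigma_0$-good. Let $\rho_1,\dots,\rho_m$ be the sizes in $\Pi_0$. Define integers $x_i\ge J$ by $q^{-x_i}\le\rho_i<q^{-x_i+1}$.

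The terms of $a$ in $(q^{-j-1},q^{-j}]$ form *class* $j$. Let $s_j$ be their number and put $\alpha_j=\alpha(j/J)$. By (R), $s_j\asymp n(j/J)$ for large $j$, and $s_{j+i}/s_j=q^{\alpha_ji}+o(1)$ for each fixed integer $i$. This also gives $\alpha_{j+i}-\alpha_j\to0$. For $\eta\in(0,1/4)$, to be chosen, put
$$w_j=\frac{(1-2\eta)\,s_j}{\sum_{i=1}^mq^{-\alpha_jx_i}} .$$
Then $w_j\asymp s_j$ uniformly in $\eta$, and for large $j$,
$$\sum_{i=1}^mw_{j-x_i}=(1-2\eta+o(1))s_j,\qquad w_{j+1}\ge q^{\beta_-}w_j,\qquad s_{j+1}\ge q^{\beta_-}s_j.\tag{4.2}$$

Choose $\sigma_\nu\downarrow\lambda$ with $\sigma_\nu\le\sigma_0$, and $\sigma_\nu$-good pairs $(\Pi_\nu,\tau_\nu)$ with $\tau_\nu\le1-q^{-1}$, for $\nu\ge1$. By (R) there are $T_1<T_2<\cdots\to\infty$ such that, for all $t\ge T_\nu$,
$$\#\Pi_\nu\le t^{1/4}\quad\text{and}\quad\#\{i:(1-\tau_\nu)2^{-t}<a_i\le2^{-t}\}\ge n(t)/\sqrt t.\tag{4.3}$$

We shall choose $\eta$ small, then an integer $A$ large, and then an integer $j_1\ge JT_1$ large. Put
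$$j_0=j_1+\max_ix_i,\qquad k(j)=\lfloor j/J\rfloor-A,\qquad k_0=k(j_1),\qquad k_*=\lceil j_0/J\rceil .$$
In Steps 3 and 4 all constants are independent of $j_1$ and $\mathcal T$, and $o(1)$ refers to $j_1\to\infty$, uniformly in $j\ge j_1$.

**Step 2. The algorithm.** Every cube in the construction has side $q^{-j}$ for an integer $j$, and it is treated at *stage* $j$. We begin with the side cubes of $\mathcal T$. They and all their descendants are special. Further cubes descend from *batches*, which are introduced below. A cube of level $t$ that descends from a batch of level $l$ is special if $t-l>\sqrt t$. Otherwise it is ordinary, unless it is used as a box. The children of a special cube are special, since $t-\sqrt t$ is increasing.

The $i$-th slot of an ordinary cube of side $q^{-j}$ is *due* at stage $j+x_i$. Any term of class $j+x_i$ fills it with tolerance $1-q^{-2}$. A slot of a special cube is due at stage $j$ if its size lies in $(q^{-j-1},q^{-j}]$.

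At stage $j\ge j_1$ we do the following.

1. *Fill the slots that are due.* If $j<j_0$, use bodies equal to the slots and record their sizes. If $j\ge j_0$, first fill the special slots with unused terms of $a$, within the tolerance of their pattern. Then fill the ordinary slots with unused terms of class $j$. Let $e_j$ be the number of terms of class $j$ that remain, with $e_j=0$ for $j<j_0$.

2. *Open batches.* Let $L_j$ be the number of ordinary cubes of side $q^{-j}$ created so far. A batch is a new cube of level $k(j)$. Its children are the cubes of the largest grid of side $q^{-j}$ that fits in one corner, together with the Whitney cubes of the remaining layer. The grid has between $2^{Ad}$ and $2^{(A+1)d}$ cubes. Open the least number of batches that supplies at least $e_j+w_j-L_j$ grid cubes. Use $e_j$ of these as *boxes*: each receives one remaining body of class $j$, and its children are the Whitney cubes of the rest of its interior. The other grid cubes are ordinary.

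3. *Apply patterns.* Apply $\Pi_0$ to each ordinary cube of side $q^{-j}$. Apply $\Pi_\nu$ to each special cube of side $q^{-j}$, where $T_\nu\le j/J<T_{\nu+1}$.

Apart from the grid cubes, every cube created at stage $j$ has side less than $q^{-j}$, and every slot created at stage $j$ is due later. For large $j_1$, no grid cube is special, and no special cube is treated before stage $j_0$. In particular, the recorded sizes do not depend on $\mathcal T$.

In Step 4 we shall add $o(s_{j_0})$ terms to class $j_0$, depending only on the stages before $j_0$. The numbers $s_j$ and $w_j$ are not redefined.

**Step 3. The algorithm never stops.** We prove by induction that at stage $j$ all the slots due can be filled, and that
$$e_j\le3\eta s_j,\qquad L_j\le w_j.\tag{4.4}$$
If (4.4) holds, the number $\hat w_j$ of ordinary cubes treated at stage $j$ lies in $[w_j,w_j+2^{(A+1)d}]$. The number of batches opened is then $\lesssim2^{-Ad}s_j$, with a constant independent of $A$ and $\eta$. Assume that the claim holds at all earlier stages.

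We first bound $L_j$. By (4.2), the children of ordinary cubes contribute at most
$$\sum_{g\ge1}c_g\,\hat w_{j-Jg}\le(1+o(1))\,w_j\sum_{g\ge1}c_g2^{-\beta_-g}\le w_j/3 .$$
Here $c_g$ refers to $\Pi_0$, and terms with index below $j_1$ are zero. The children of boxes contribute
$$\lesssim\sum_{g\ge1}2^{g(d-1)}e_{j-Jg}\lesssim\eta s_j .$$
The layers of batches contribute
$$\lesssim\sum_{i\ge1}2^{-Ad}s_{j-i}\,(2^Aq^i)^{d-1}\lesssim2^{-A}s_j .$$
Both estimates use $\beta_->d-1$, and their constants are independent of $\eta$ and $A$. We fix $\eta$ and $A$ so that each of these two contributions is at most $w_j/3$. Then $L_j\le w_j$.

Next we count special cubes. Passing from a cube with a pattern to its children multiplies the sum of $\ell^{\sigma_0}$ by at most $1/4$. For a batch or a box the factor is bounded, and boxes occur only as children of batches. Thus, for every batch or side cube $P$,
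$$\sum_{Q\text{ descends from }P}\ell(Q)^{\sigma_0}\lesssim\ell(P)^{\sigma_0}.\tag{4.5}$$
There are $\lesssim n(l)$ batches and $\lesssim n(l)/l$ side cubes of level $l$. By (4.5), (3.1) and $\sigma_0<\beta_-$, the number of special cubes with level in $[k,k+1)$ is
$$\lesssim\sum_{k_0\le l\le k+1-\sqrt k}n(l)\,2^{\sigma_0(k-l)}+\sum_{k_1<l\le k}\frac{n(l)}l\,2^{\sigma_0(k-l)}\lesssim\frac{n(k)}k .$$
Put $t=j/J$. By (4.3), the number of special slots due at all stages up to $j$ is $\lesssim n(t)t^{-3/4}=o(s_j)$.

Let $j\ge j_0$. By (4.3), a special slot due at stage $j$ has $\gtrsim n(t)t^{-1/2}$ suitable terms. They lie in classes $j$ and $j+1$, which so far have been used only for special slots. So every special slot can be filled when $j_1$ is large.

After this, $(1+o(1))s_j$ terms of class $j$ remain. By (4.2), the number of ordinary slots due is $\sum_i\hat w_{j-x_i}=(1-2\eta+o(1))s_j$. They can all be filled, and $e_j=(2\eta+o(1))s_j$. This completes the induction.

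**Step 4. Assembling the cube.** Let $v$ be the total volume of the bodies with the recorded sizes and the bodies of all classes $j\ge j_0$. Then $v\asymp n(k_0)2^{-dk_0}$. Put $M=\lceil2^{k_0}v^{1/d}\rceil+1\asymp n(k_0)^{1/d}$, and let $\Omega$ be a cube of side $M2^{-k_0}$. We have
$$\operatorname{vol}\Omega-v\asymp M^{d-1}2^{-dk_0}.$$
Since $M^{d-1}\to\infty$ as $j_1\to\infty$, this deficit is exactly the volume of $\asymp M^{d-1}=o(s_{j_0})$ equal bodies whose size lies in $(q^{-j_0-1},q^{-j_0}]$. These are the terms that we add to class $j_0$. Let $b$ consist of them, the recorded sizes, and the terms of $a$ of class at least $j_0$. We now fix $j_1$. Neither $b$ nor $\Omega$ depends on $\mathcal T$.

The algorithm uses each term of $b$ exactly once. By (4.5), the total volume of the descendants of a given generation of a batch or side cube tends to $0$. So every batch and every side cube is completely packed. The limit set of $\mathcal T$ is null by (3.1), so $Q_*$ is completely packed too. It follows that the batches and $Q_*$ have total volume $\operatorname{vol}\Omega$. Their levels are integers not less than $k_0$, and each level occurs finitely often.

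Divide $\Omega$ into $M^d$ cubes of level $k_0$, list them, and order their dyadic subcubes lexicographically. This matches the cubes of level $l\ge k_0$ with consecutive intervals of length $2^{-dl}$ in $[0,\operatorname{vol}\Omega]$, and it preserves inclusion. Place the batches and $Q_*$ one after another in this order, by decreasing size. We obtain a complete packing of $\Omega$. Its residual set $E\in\mathcal C_b(\Omega)$ contains the limit set of $\mathcal T$.

Let $G'_p$ be the part of $G$ in the batches of level at most $p$, and let $G''_p=G\setminus G'_p$. The batches of level greater than $p$ occupy a terminal interval of length
$$\lesssim\sum_{l>p}n(l)2^{-dl}\lesssim n(p)2^{-dp}.$$
This gives the bound for $G''_p$. It also shows that $\bigcap_pG''_p$ has at most one point.

**Step 5. Growth inside a batch or side cube.** Let $\lambda<\sigma'<\sigma<d$, and let $Q$ be a special cube. Choose $\nu$ with $\sigma_\nu\le\sigma'$. For special cubes of level at least $T_\nu$, passing to the children multiplies the sum of $\ell^{\sigma'}$ by at most $1/4$. Below that level the factor is bounded, and there are at most $T_\nu$ such generations. Hence the sum of $\ell^{\sigma'}$ over $Q$ and its descendants is $\lesssim\ell(Q)^{\sigma'}$. A special cube of level $t$ has at most $t^{1/4}$ slots, and $t^{1/4}2^{-\sigma t}\lesssim2^{-\sigma't}$. Therefore
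$$\sum_{B\subset Q}|B|^\sigma\lesssim\ell(Q)^{\sigma'}.\tag{4.6}$$

Now let $P$ be a batch of level $l$. Its non-special descendants have level at most $l+2\sqrt l$, so by (4.5) there are $\lesssim2^{2d\sqrt l}$ of them. Each of these cubes, and $P$ itself, holds at most $m$ bodies outside its children, and its children have $\sum\ell^{\sigma'}\lesssim\ell(P)^{\sigma'}$. Applying (4.6) to the special children gives
$$\sum_{B\subset P}|B|^\sigma\lesssim2^{2d\sqrt l}\,\ell(P)^{\sigma'}\lesssim\ell(P)^\lambda .$$

By Lemma 3.2, the estimate in (i) therefore holds both for side cubes and for batches. Summing over the batches of level at most $p$, and using $\sum_{l\le p}n(l)2^{-\lambda l}\lesssim n(p)2^{-\lambda p}$, gives the bound for $G'_p$. Each batch meets $E$ in a set of dimension at most $\lambda$, so $\dim_{\rm H}G\le\lambda$. ∎

### 4.3. Moran trees and trapezoids

Let $k$ be an integer and let $f:[k,\infty)\to\mathbb R$ be piecewise linear, with $f(k)=0$ and slopes in $[\lambda,d]$. A *Moran tree with profile $f$* is a tree with root of level $k$ in which each cube of level $u$ has $2^{\lfloor f(u+1)\rfloor-\lfloor f(u)\rfloor}$ dyadic children in the tree. It has $2^{\lfloor f(u)\rfloor}$ cubes of level $u$. Dividing mass equally among children gives a probability measure $\mu$ on its limit set such that
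$$\mu(U)\lesssim2^{-f(u)}\quad\text{whenever }|U|=2^{-u}\le2^{-k},\tag{4.7}$$
with a constant depending only on $d$.

Let $h\in\mathcal H(\lambda,d)$ with $h(1)<d$, let $\vartheta\in[0,1]$, and let $k\geq1$. Put $y=h(\vartheta)$ and $z=dk/(d-y)$. The *trapezoid* with data $(h,\vartheta,k)$ is
$$\psi(u)=\min\Big\{d(u-k),\ yu,\ \lambda u+\frac{(y-\lambda)z}\vartheta\Big\},$$
where the last term is omitted if $\vartheta=0$. It vanishes at $k$, has slopes in $[\lambda,d]$, and equals $yu$ for $z\le u\le z/\vartheta$.

**Lemma 4.4.** *For all $\theta\in(0,1]$ and $t>0$, we have $\psi(u)\le h(\theta)u$ for $u=t$ or for $u=t/\theta$.*

*Proof.* If $\theta\ge\vartheta$, then $\psi(u)\le yu\le h(\theta)u$ for every $u>0$. Let $\theta<\vartheta$, and suppose that both inequalities fail. The first term of $\psi$ at $u=t$ and the last term at $u=t/\theta$ give
$$(d-h(\theta))\,t>(d-y)\,z,\qquad(y-\lambda)\,z/\vartheta>(h(\theta)-\lambda)\,t/\theta .$$
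Multiplying these inequalities contradicts (2.1) with $\theta'=\vartheta$. ∎

### 4.4. Prescribing the dimensions

**Theorem 4.5.** *Let $K$ be a convex body, let $a$ satisfy (R), and let $b$ and $\Omega$ be given by Theorem 4.3.*

*(a) For every pair $h_1,h_2\in\mathcal H(\lambda,d)$ satisfying (1.1), there is $E\in\mathcal C_b(\Omega)$ such that*
$$\underline{\dim}_\theta E=h_1(\theta)\quad\text{and}\quad\overline{\dim}_\theta E=h_2(\theta)\qquad\text{for all }\theta\in[0,1].$$

*(b) If $K$ is a ball, or if $\lambda=d-1$ (for instance, if $K$ is a cube), no other pair occurs. The same restriction applies to every finite modification of $a$ and every cube.*

*Proof.* For (b), both functions belong to $\mathcal H(\lambda,d)$ by Proposition 4.2. By Lemma 3.2, $N(E,u)\asymp n(u)$. This gives the values at $\theta=1$. Covering $E$ at the best single scale $u\in[t,t/\theta]$ gives $\overline{\dim}_\theta E\le U_a(\theta)$. The other conditions in (1.1) hold for all sets. We now prove (a).

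**Step 1. The tree.** Let $f_*$ be the piecewise linear function equal to $\log n(u)-3\log u$ at large integers $u$. By (3.1) we can choose $k_1\ge k_*$ so large that, on $[k_1,\infty)$, the function $f_*$ is positive with slopes in $[\lambda,d]$, and $1+2n(u)/u^2\le n(u)/u$.

Take nested dyadic cubes $Q_*=S_{k_1}\supset S_{k_1+1}\supset\cdots$, where $S_k$ has level $k$. We call them the *spine*. A *part* with data $(h,\vartheta,k)$ is a Moran tree with profile $\min\{\psi,f_*\}$, where $\psi$ is the trapezoid with those data. Its root is a dyadic child of $S_{k-1}$ other than $S_k$. Since $d\ge2$, there is room for two parts at each level $k>k_1$. We use parts of two kinds.

*First kind.* Choose $\vartheta_k\in\mathbb Q\cap[0,1]$ so that each value is taken along an infinite arithmetic progression of $k$. For every $k>k_1$, include a part with data $(h_1,\vartheta_k,k)$.

*Second kind.* Let $\vartheta'_1,\vartheta'_2,\dots$ list $\mathbb Q\cap(0,1]$ with each value repeated infinitely often. Put $p_0=k_1$. Given $p_{i-1}$, choose $t_i$ such that
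$$\log n(u)\ge(U_a(\vartheta'_i)-1/i)\,u\quad\text{on }[t_i,t_i/\vartheta'_i],\qquad k'_i:=\Big\lfloor\frac{(d-h_2(\vartheta'_i))\,t_i}d\Big\rfloor>i\,p_{i-1}.$$
Include a part with data $(h_2,\vartheta'_i,k'_i)$. Then choose an integer $p_i\ge i\,t_i/\vartheta'_i$ with $\log n(p_i)\le(\underline\alpha+1/i)p_i$.

Let $\mathcal T$ be the union of the spine and the parts. Then $\#\mathcal T_u\le1+2u\cdot n(u)/u^3\le n(u)/u$. Let $E$ be the set given by Theorem 4.3.

**Step 2. Covering the parts.** Fix $\varepsilon>0$. Let $P$ be the root of a part, with level $k$, profile $f$ and trapezoid $\psi$. For $u\ge k$, the cube $P$ is the union of the cubes of the part of level $\lfloor u\rfloor$ and of side cubes of levels $l\in(k,u]$. There are $\lesssim2^{f(l)}$ side cubes of level $l$, and $f(l)-\lambda l\le f(u)-\lambda u$. Theorem 4.3(i), with $\sigma$ close to $\lambda$, gives
$$N(E\cap P,u)\lesssim2^{\max\{\psi(u),0\}+\varepsilon u},\tag{4.8}$$
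uniformly in $P$. This also holds, trivially, for $0<u<k$. In the same way, the side cubes of level at most $u$ that are children of spine cubes meet $E$ in a set covered by $\lesssim2^{(\lambda+\varepsilon)u}$ balls of radius $2^{-u}$.

**Step 3. The case $\theta=0$.** The ratio $\psi(u)/u$ tends to $\lambda$ if $\vartheta>0$, and to $h_1(0)$ if $\vartheta=0$. By (4.8), Theorem 4.3 and countable stability, $\dim_{\rm H}E\le h_1(0)$. For a part with $\vartheta=0$, we have $\liminf f(u)/u=\min\{h_1(0),\underline\alpha\}=h_1(0)$. So (4.7) and the mass distribution principle give equality.

**Step 4. Lower bounds.** Let $\theta\in(0,1]$ be rational. For every large $t$, there is a part of the first kind with $\vartheta=\theta$ and $t-O(1)\le z\le t$. On $[t,t/\theta]$ we have $\psi(u)\ge h_1(\theta)u-O(1)$ and $f_*(u)\ge(\underline\alpha-o(1))u$. Its profile is therefore at least $(h_1(\theta)-o(1))u$ on this interval. By (4.7), if $s<h_1(\theta)$ then $S^s_{\theta,t}(E)\gtrsim1$ for all large $t$. Thus $\underline{\dim}_\theta E\ge h_1(\theta)$.

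Now take the parts of the second kind with $\vartheta'_i=\theta$. They have $t_i-O(1)\le z\le t_i$. Since $h_2\le U_a$, their profiles are at least $(h_2(\theta)-o(1))u$ on $[t_i,t_i/\theta]$. The same argument along $t=t_i$ gives $\overline{\dim}_\theta E\ge h_2(\theta)$.

The dimensions are non-decreasing in $\theta$, and $h_1,h_2$ are continuous on $(0,1]$. So both bounds extend to all $\theta\in(0,1]$.

**Step 5. Upper bounds.** Fix $\theta\in(0,1]$ and $\varepsilon>0$. Say that a set is *$y$-cheap at $t$* if it is covered by $\lesssim2^{(y+2\varepsilon)u}$ balls of radius $2^{-u}$, for $u=t$ or for $u=t/\theta$. If $E$ is a union of $O(t)$ such sets and $s>y+2\varepsilon$, then $S^s_{\theta,t}(E)\lesssim t\,2^{-(s-y-2\varepsilon)t}$. It therefore suffices to find such a decomposition with $y=h_2(\theta)$ for all large $t$, and with $y=h_1(\theta)$ for a sequence of $t$ tending to infinity.

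*The root.* The cube $Q_*$ is the union of $S_{\lfloor t/\theta\rfloor}$, the side cubes of level at most $t/\theta$ that are children of spine cubes, and the roots of $O(t)$ parts. The first two of these meet $E$ in sets that are $\lambda$-cheap at $t$. By (4.8) and Lemma 4.4, a part of the first kind gives an $h_1(\theta)$-cheap set, and a part of the second kind gives an $h_2(\theta)$-cheap set.

*The set $G$.* Let $\gamma\in(\lambda,d)$ and $v=\varphi_\gamma(\theta)$. Suppose that $n(p)\le2^{\gamma p}$ for a large integer $p$, and put $t=(d-\gamma)p/(d-v)$. By (2.2), $t/\theta=(\gamma-\lambda)p/(v-\lambda)$, so $t\le p\le t/\theta$. Theorem 4.3(ii), with $\sigma\le\lambda+\varepsilon$, gives
$$N(G''_p,t)\lesssim1+2^{dt-(d-\gamma)p}\lesssim2^{vt},\qquad N(G'_p,t/\theta)\lesssim2^{(\gamma-\lambda)p+\sigma t/\theta}\le2^{(v+\varepsilon)t/\theta}.\tag{4.9}$$
These bounds remain true if $t$ is changed by a bounded amount.

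*The upper dimension.* Since $\varphi_{\overline\alpha}\le h_2$, we can choose $\gamma>\overline\alpha$ with $v\le h_2(\theta)+\varepsilon$. Every large $p$ then satisfies $n(p)\le2^{\gamma p}$. By (4.9), for every large $t$ the set $G$ is a union of two sets that are $h_2(\theta)$-cheap at $t$. As $h_1\le h_2$, we conclude that $\overline{\dim}_\theta E\le h_2(\theta)+2\varepsilon$.

*The lower dimension.* Choose $\gamma>\underline\alpha$ with $v\le h_1(\theta)+\varepsilon$. For large $i$, take $p=p_i$ and the corresponding $t$. By (4.9), $G$ is a union of two sets that are $h_1(\theta)$-cheap at $t$. It remains to consider the parts of the second kind.

Those with index greater than $i$ have level greater than $(i+1)p_i>t/\theta+1$. They lie in $S_{\lfloor t/\theta\rfloor}$. For those with index at most $i$, the last term of the trapezoid gives
$$\psi(t/\theta)\le\lambda t/\theta+d\,p_i/i\le(\lambda+\varepsilon)\,t/\theta ,$$
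so by (4.8) they give sets that are $\lambda$-cheap at $t$. Hence $\underline{\dim}_\theta E\le h_1(\theta)+2\varepsilon$. Letting $\varepsilon\to0$ completes the proof. ∎

For the Hausdorff dimension the description is complete for every shape.

**Corollary 4.6.** *Let $K$ be any convex body, let $a$ satisfy (R), and let $b$ and $\Omega$ be as above.*

*(a) We have $\{\dim_{\rm H}E:E\in\mathcal C_b(\Omega)\}=[\lambda,\underline\alpha]$.*

*(b) Every non-empty compact set $F\subset\mathbb R^d$ with $\overline{\dim}_{\rm B}F<\underline\alpha$ has a homothetic copy $F'$ such that $F'\subset E$ and $\dim_{\rm H}(E\setminus F')\le\lambda$ for some $E\in\mathcal C_b(\Omega)$.*

*(c) If $\lambda<s<\underline\alpha$ and $0<c<\infty$, there is $E\in\mathcal C_b(\Omega)$ with $H^s(E)=c$.*

*Proof.* In Theorem 4.3, the complement in $E$ of the limit set always has Hausdorff dimension at most $\lambda$.

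(a) We have $\lambda\le\dim_{\rm H}E\le\underline{\dim}_{\rm B}E=\underline\alpha$, by the definition of $\lambda$ and Lemma 3.2. For $s\in[\lambda,\underline\alpha]$, apply Theorem 4.3 to a Moran tree with profile $\min\{s(u-k_1),f_*(u)\}$. Its limit set has Hausdorff dimension $s$.

(b) Take $k_1$ large and a small copy $F'$ of $F$ in a cube of level $k_1$. For every $k\ge k_1$, at most $n(k)/k$ dyadic subcubes of level $k$ meet $F'$. These cubes form a tree with limit set $F'$, to which Theorem 4.3 applies.

(c) Take a self-similar set $F$ with dimension in $(s,\underline\alpha)$, and let $F'$ be as in (b). Since $H^s(F')=\infty$, Besicovitch's theorem [F1, Theorem 5.4] gives a compact subset of $F'$ with $H^s$-measure $c$. Apply Theorem 4.3 to the tree of cubes that meet this subset. ∎

**Remark 4.7.** The theorem also describes ball packings whose sizes are not prescribed. Let $\lambda<\gamma_1\le\gamma_2<d$. Choose $f$ with $f'\in[\gamma_1,\gamma_2]$ and $f''\to0$, such that $f'$ equals each of $\gamma_1,\gamma_2$ on intervals $[t,t^2]$ with $t$ arbitrarily large. A sequence with $n(t)=2^{f(t)}+O(1)$ satisfies (R), and it has $\underline\alpha=\gamma_1$ and $\overline\alpha=U_a(\theta)=\gamma_2$ for all $\theta>0$. So every pair in $\mathcal H(\lambda,d)$ with $h_1\le h_2$, $h_1(0)=h_2(0)$ and $\lambda<h_1(1)\le h_2(1)<d$ comes from a ball packing. By Proposition 4.2, no ball packing gives a function outside $\mathcal H(\lambda,d)$.

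**Remark 4.8.** The hypothesis in [A] only bounds ratios of tail sums from above and below. For balls in $\mathbb R^d$ no such condition can replace (R). Let $\lambda<\alpha<d$, and let $a$ have $\lfloor L^{\alpha k}\rfloor$ terms equal to $L^{-k}$ for each $k\ge1$. Then $a_i\asymp i^{-1/\alpha}$. We claim that, for large $L$, no finite modification of $a$ packs a cube completely.

Let $r=L^{-k}$ with $k$ large, and consider a thin shell around a ball of size $r$. By (K2), it meets boundedly many balls of size at least $r$, and it meets at most $2d$ faces of the cube. Each of these balls, and the exterior of each face, lies in a half-space that misses the interior of the given ball. So if the shell has thickness $\delta r$ for a small $\delta=\delta(d)$, at least half of it lies in the cube and is not covered by balls of size at least $r$.

The shells have bounded overlap. These balls therefore leave a volume $\gtrsim L^{\alpha k}r^d$ uncovered, with a constant independent of $L$. The smaller balls have total volume $\lesssim L^{\alpha-d}L^{\alpha k}r^d$, which is too little when $L$ is large.

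## Further work

For a general convex body, Theorem 4.5(a) shows that all the pairs in (1.1) occur. The proof of Proposition 4.2 with $\sigma=d-1$ shows that every attainable function lies in $\mathcal H(d-1,d)$. The inversion in Lemma 4.1 is the only step that requires a ball.

**Question 1.** Does Proposition 4.2 hold for every convex body?

Our sequence $b$ contains finitely many sizes that are not terms of $a$. The existence theorems for cubes in [T, Mc] need no such terms.

**Question 2.** Can $b$ in Theorem 4.5 be taken to be any sufficiently late tail of $a$?

## References

[A] N. Angelini, *Attainable forms of intermediate dimensions of complementary sets*, arXiv:2610.35834.

[ACM] N. Angelini, C. Cabrelli and U. Molter, *Same gaps, different sets: a survey on complementary sets and their dimensions*, arXiv:2610.28960.

[AM] N. Angelini and U. Molter, *Intermediate dimensions of complementary sets*, preprint.

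[BR] A. Banaji and A. Rutar, *Attainable forms of intermediate dimensions*, Ann. Fenn. Math. 47 (2022), 939–960.

[BT] A. S. Besicovitch and S. J. Taylor, *On the complementary intervals of a linear closed set of zero Lebesgue measure*, J. London Math. Soc. 29 (1954), 449–459.

[B] D. W. Boyd, *The residual set dimension of the Apollonian packing*, Mathematika 20 (1973), 170–174.

[E] H. G. Eggleston, *On closest packing by equilateral triangles*, Proc. Cambridge Philos. Soc. 49 (1953), 26–30.

[F1] K. J. Falconer, *The Geometry of Fractal Sets*, Cambridge University Press, 1985.

[F2] K. J. Falconer, *Techniques in Fractal Geometry*, Wiley, 1997.

[FFK] K. J. Falconer, J. M. Fraser and T. Kempton, *Intermediate dimensions*, Math. Z. 296 (2020), 813–830.

[L] D. G. Larman, *On the Besicovitch dimension of the residual set of arbitrarily packed disks in the plane*, J. London Math. Soc. 42 (1967), 292–302.

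[MN] S. Maio and D. Ntalampekos, *On the Hausdorff dimension of the residual set of a packing by smooth curves*, arXiv:2010.15000.

[Mc] R. McClenagan, *Perfectly packing a cube by cubes of nearly harmonic sidelength*, arXiv:2204.06038.

[McM] C. T. McMullen, *Hausdorff dimension and conformal dynamics, III: Computation of dimension*, Amer. J. Math. 120 (1998), 691–721.

[Me] Z. A. Melzak, *On the solid-packing constant for circles*, Math. Comp. 23 (1969), 169–172.

[S] K. Sono, *Perfectly packing a square by squares of sidelength $f(n)^{-t}$*, arXiv:2205.15216.

[T] T. Tao, *Perfectly packing a square by squares of nearly harmonic sidelength*, arXiv:2202.03594.
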